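# Homogenization of non-symmetric convolution-type equations with measurable time dependence: operator estimates and the sharp regularity threshold for the moving frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piatnitski and Zhizhina homogenized non-symmetric convolution-type parabolic equations with space period $\varepsilon$ and time period $\varepsilon^\alpha$, $0<\alpha<2$, assuming $[\frac1{2-\alpha}]+1$ time derivatives of the coefficient. They left the non-regular case open. We prove homogenization for all measurable coefficients and all $\alpha>0$, with error bounds. The proof rests on an order-sharp operator-norm estimate in every $L^q$, $1\le q\le\infty$, which needs no regularity, periodicity or stationarity in time. We also determine the Sobolev regularity needed for their explicit moving frame: $\frac1{2(2-\alpha)}$ time derivatives suffice, and no smaller number does.

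## 1. The problem and previous results

Throughout, $a$ is a function on $\mathbb R^d$ and $\mu$ is a Borel function on $\mathbb R^{2d+1}$ such that
$$
a\ge0,\qquad \int a=1,\qquad \int|z|^2a(z)\,dz<\infty,
$$
$$
0<\mu_-\le\mu\le\mu_+,\qquad \mu(x+n,y+n,t)=\mu(x,y,t)\quad(n\in\mathbb Z^d).
$$
No symmetry is assumed. We study
$$
\partial_tu^\varepsilon=\frac1{\varepsilon^{d+2}}\int a\Big(\frac{x-y}\varepsilon\Big)\mu\Big(\frac x\varepsilon,\frac y\varepsilon,\frac t{\varepsilon^\alpha}\Big)\big(u^\varepsilon(y,t)-u^\varepsilon(x,t)\big)dy,\qquad u^\varepsilon(\cdot,0)=u_0.\tag{1}
$$

To my knowledge, the best result for non-diffusive scaling is that of Piatnitski and Zhizhina [1]. Let $0<\alpha<2$, $k=[\frac1{2-\alpha}]$, $\mathbb T=\mathbb R/\mathbb Z$ and $\mu\in C^{k+1}(\mathbb T;L^\infty)$. They prove that $u^\varepsilon(x+b_*^\varepsilon(t),t)$ converges in $L^2$, locally uniformly in $t$, to the solution of a heat equation. The frame is
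$$
b_*^\varepsilon(t)=t\sum_{j=0}^k\varepsilon^{-1+j(2-\alpha)}b_j+\varepsilon^{\alpha-1}B_0(t/\varepsilon^\alpha),\tag{2}
$$
with constant vectors $b_j$ and a periodic function $B_0$. No rate is given, and the behaviour for non-regular $\mu$ is stated there as an open problem.

The other relevant results are these.

* For time-independent $\mu$, homogenization in a moving frame is proved in [2]. Under a third moment condition, Piatnitski, Sloushch, Suslina and Zhizhina obtained sharp $O(\varepsilon)$ resolvent estimates in the $L^2$ operator norm, in the symmetric case [6] and the non-symmetric case [7].
* For $\alpha=2$, qualitative homogenization is known for symmetric time-periodic coefficients [3] and for non-symmetric coefficients that are stationary ergodic in time [4]. Kleptsyna, Piatnitski and Popier [5] describe the fluctuations of order $\varepsilon$ for $\alpha=2$, Schwartz data and mixing coefficients.
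* Non-diffusive scalings for differential operators are studied in [8, 9]. Local limit theorems for inhomogeneous Markov chains are developed in [10].

The new results are Theorems 1–3 below. Their proofs are self-contained. The parabolic cell problems are those of [4], the invariant density as a right factor in an operator estimate appears in [7], and smoothing inside the two-scale ansatz is a standard device [13].

## 2. Results

Let $Y=[0,1)^d$ and $\langle u,v\rangle=\int_Yuv$. Functions on $Y$ are extended periodically. Unless stated otherwise, constants depend only on $d,a,\mu_\pm$. Put
$$
\omega(\lambda)=\int a(z)(1+|z|)^2\min\{1,\lambda(1+|z|)\}\,dz,\qquad0<\lambda\le1 .
$$
Then $\omega(\lambda)\ge\lambda$, the ratio $\omega(\lambda)/\lambda$ is nonincreasing, and $\omega(\lambda)\to0$ as $\lambda\to0$. If $a$ has a moment of order $2+\gamma$ with $0<\gamma\le1$, then $\omega(\lambda)\le C\lambda^\gamma$.

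### 2.1 Arbitrary time dependence

Set $c(x,z,t)=a(z)\mu(x,x-z,t)$ and
$$
L(t)u(x)=\int c(x,z,t)\big(u(x-z)-u(x)\big)dz,\qquad f(x,t)=\int z\,c(x,z,t)\,dz .
$$
Let $U(t,s)$, $t\ge s$, be the evolution operator of $\partial_tu=L(t)u$. We write $A(t)$ for $L(t)$ acting on periodic functions. A star denotes the transpose. Define the *cell quantities*
$$
p(s)=\lim_{t\to\infty}U(t,s)^*1,\qquad \beta(t)=\langle p(t),f(t)\rangle,\qquad \chi(t)=-\int_{-\infty}^tU(t,\tau)\big(f(\tau)-\beta(\tau)\big)d\tau,
$$
$$
e(x,t)=\frac12\int c(x,z,t)\big(z+\chi(x,t)-\chi(x-z,t)\big)^{\otimes2}dz,\qquad\theta(t)=\langle p(t),e(t)\rangle .
$$
Section 3 shows that they exist, are bounded, and satisfy $\theta\ge C^{-1}I$. Let $G(t,s)$ be the evolution operator of
$$
\partial_tv=-\beta(t)\cdot\nabla v+\theta(t):\nabla^2v .\tag{3}
$$
It is convolution with the Gaussian of mean $\int_s^t\beta$ and covariance $2\int_s^t\theta$.

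**Theorem 1.** *For all $1\le q\le\infty$, $t\ge s$ and $0<\lambda\le1$,*
$$
\|U(t,s)u-G(t,s)(p(s)u)\|_q\le C\,\omega\big((1+t-s)^{-1/2}\big)\|u\|_q,\tag{4}
$$
$$
\|U(t,s)u-G(t,s)u\|_q\le C\,\omega(\lambda)\big(\|u\|_q+\lambda^{-1}\|\nabla u\|_q\big).\tag{5}
$$

The constant does not depend on how $\mu$ varies in time. So, under a third moment condition, (4) rescales to an operator-norm error $C\varepsilon/\sqrt{t+\varepsilon^2}$ for any family of coefficients $\mu_\varepsilon(x/\varepsilon,y/\varepsilon,t)$ with common bounds $\mu_\pm$. For $q=\infty$, (4) is a local limit theorem in total variation. For time-independent $\mu$, the Laplace transform gives the resolvent estimate of [7] in every $L^q$.

The order $(t-s)^{-1/2}$ cannot be improved. Take $d=1$, $\mu\equiv1$ and a compactly supported $a$ with $m_3=\int z^3a\ne0$. Then $p=1$ and $\chi=0$. At frequency $t^{-1/2}$, the Fourier multiplier of $U(t,0)-G(t,0)$ has modulus asymptotic to $e^{-\theta}|m_3|t^{-1/2}/6$. This bounds every $L^q$ operator norm from below.

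### 2.2 Measurable time-periodic coefficients

Now let $\mu$ be 1-periodic in time. We use three families of cell quantities.

* For $0<\delta<\infty$, let $p_\delta(s),\beta_\delta(s),\chi_\delta(s),\theta_\delta(s)$ be those of the coefficient $\mu(x,y,\delta t)$, evaluated at $t=s/\delta$. They are 1-periodic in $s$.
* The index $\delta=0$ refers to the frozen, time-independent coefficient $\mu(\cdot,\cdot,s)$.
* The index $\delta=\infty$ refers to the time-independent coefficient $\int_0^1\mu\,ds$.

Put
$$
\Theta_\delta=\int_0^1\theta_\delta,\qquad V(\delta)=\int_0^1\beta_\delta,\qquad B_\delta(s)=\int_0^s\big(\beta_\delta-V(\delta)\big).
$$
For problem (1) we take $\delta=\varepsilon^{2-\alpha}$ and use the frame
$$
b^\varepsilon(t)=\varepsilon^{-1}V(\delta)\,t+\varepsilon^{\alpha-1}B_\delta(t/\varepsilon^\alpha).\tag{6}
$$

Let $X_q=L^q\big(Y\times\mathbb R^d;\,a(z)(1+|z|)^2dx\,dz\big)$, and regard $\mu(s)=\mu(x,x-z,s)$ as an element of $X_q$. Define
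$$
m(h)=\sup_{|\sigma|\le h}\int_0^1\|\mu(s+\sigma)-\mu(s)\|_{X_1}ds .
$$
By continuity of translations, $m(h)\to0$ as $h\to0$ for every measurable $\mu$. If $\mu$ has bounded variation in time, then $m(h)=O(h)$. Set
$$
(\Theta,\eta_\varepsilon)=\begin{cases}(\Theta_0,\ m(\varepsilon^{2-\alpha})),&0<\alpha<2,\\ (\Theta_1,\ 0),&\alpha=2,\\ (\Theta_\infty,\ \varepsilon^{\alpha-2}),&\alpha>2,\end{cases}\qquad\qquad \Gamma(t)=e^{t\,\Theta:\nabla^2}.
$$

**Theorem 2.** *Let $\alpha>0$, $0<\varepsilon\le1$, $1\le q\le\infty$ and $\tilde u^\varepsilon(x,t)=u^\varepsilon(x+b^\varepsilon(t),t)$. For all $t\ge0$,*
$$
\big\|\tilde u^\varepsilon(t)-\Gamma(t)\big(p_\delta(\tfrac\cdot\varepsilon,0)u_0\big)\big\|_q\le C\Big[\omega\Big(\frac\varepsilon{\sqrt{t+\varepsilon^2}}\Big)+\frac{\varepsilon^\alpha}{t+\varepsilon^\alpha}+\eta_\varepsilon\Big]\|u_0\|_q,\tag{7}
$$
$$
\|\tilde u^\varepsilon(t)-\Gamma(t)u_0\|_q\le C\big[\omega(\varepsilon)+\varepsilon^\alpha+\eta_\varepsilon\big]\|u_0\|_{W^{2,q}} .\tag{8}
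$$
*Consequently, for every $u_0\in L^q$ with $q<\infty$,*
$$
\sup_{t\ge0}\|\tilde u^\varepsilon(t)-\Gamma(t)u_0\|_q\to0\qquad(\varepsilon\to0).
$$
*For $\alpha<2$, the limit equation is the same as in [1].*

This answers the open problem of [1].

### 2.3 When the explicit frame is valid

Let $X$ be a Banach space and $r=n+\sigma$, with $n\ge0$ an integer and $0\le\sigma<1$. Write $\Delta_hu=u(\cdot+h)-u$. The space $H^r(\mathbb T;X)$ consists of the functions with derivatives up to order $n$ in $L^2(\mathbb T;X)$ which, if $\sigma>0$, also satisfy
$$
\int_0^1\|\Delta_hu^{(n)}\|^2_{L^2(\mathbb T;X)}\,h^{-1-2\sigma}dh<\infty .
$$
For a Hilbert space $X$, this agrees with the Fourier definition.

**Theorem 3.** *For $0<\alpha<2$, put $r=\dfrac1{2(2-\alpha)}$.*

*(a) Let $0<\alpha<2$ and $\mu\in H^r(\mathbb T;L^\infty)$. If $r<1$, the weaker assumption $\mu\in H^r(\mathbb T;X_2)$ is enough. Then there are vectors $b_0,\dots,b_k$ such that $b^\varepsilon-b_*^\varepsilon\to0$ locally uniformly in $t$. Hence the theorem of [1] holds with the frame (2), in every $L^q$ with $q<\infty$.*

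*(b) The exponent $r$ is sharp. For every $d\ge1$ and $0<\alpha<2$, there are an even, compactly supported $a$ and a coefficient $\mu\in\bigcap_{r'<r}C^{r'}(\mathbb T;L^\infty)$, smooth in $(x,y)$, with the following property. Let*
$$
\hat b^\varepsilon(t)=t\sum_{i=1}^n\varepsilon^{\lambda_i}v_i+Z^\varepsilon(t),
$$
*with any $\lambda_i\in\mathbb R$, $v_i\in\mathbb R^d$ and any continuous $\varepsilon^\alpha$-periodic functions $Z^\varepsilon$. If $0\ne u_0\in L^2$ and $t_*>0$, then $u^\varepsilon(x+\hat b^\varepsilon(t),t)$ does not converge in $L^\infty(0,t_*;L^2)$ along any sequence $\varepsilon\to0$.*

*(c) If $\alpha>2$, no regularity is needed. There are vectors $\tilde b_j$, with $\tilde b_0=\beta_\infty$, such that locally uniformly in $t$*
$$
b^\varepsilon(t)=t\sum_{0\le j\le1/(\alpha-2)}\varepsilon^{-1+j(\alpha-2)}\tilde b_j+o(1).
$$

Since $k+1>2r$, part (a) uses less than half as many derivatives as [1]. For $\alpha=1$ it replaces $C^2$ by $H^{1/2}$. For $\alpha<1$ it allows jumps in time.

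## 3. The cell quantities

The operators $L(t)$ are uniformly bounded on every $L^q(\mathbb R^d)$ and $L^q(Y)$, and $U$ is given by the Dyson series. For $q<\infty$ they are strongly measurable in $t$, so Duhamel's formula applies.

We have $U1=1$. For $u\ge0$,
$$
\mu_-\,a*u\le(L+\mu_+)u\le\mu_+(u+a*u).
$$
Hence
$$
e^{-\mu_+\tau}\sum_{l\ge0}\frac{(\mu_-\tau)^l}{l!}a^{*l}*u\ \le\ U(s+\tau,s)u\ \le\ \sum_{l\ge0}\frac{(\mu_+\tau)^l}{l!}a^{*l}*u.\tag{9}
$$

The function $\min(a,1)^{*2}$ is continuous and positive on some ball. Its convolution powers are therefore continuous and positive on arbitrarily large balls. By (9), there are $\kappa\in(0,\frac12]$ and $n_0\in\mathbb Z^d$ such that
$$
U(s+1,s)u(x)\ge\kappa\int_{n_0+[-2,2]^d}u(x-z)\,dz\qquad(u\ge0).\tag{10}
$$
For periodic $u\ge0$, this gives Doeblin's condition $U(s+1,s)u\ge\kappa\int_Yu$. The same bound holds for the transpose.

**Lemma 4.** *The limit $p$ exists in $L^1(Y)$. It satisfies $-\partial_tp=A^*p$, $\int_Yp=1$ and $\kappa\le p\le p_+$ for a constant $p_+$. There is $\gamma>0$ such that, for all $1\le q\le\infty$,*
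$$
\|U(t,s)\|_{L^q(\mathbb R^d)\to L^q(\mathbb R^d)}\le C,\qquad\|U(t,s)u-\langle p(s),u\rangle\|_{L^q(Y)}\le Ce^{-\gamma(t-s)}\|u\|_{L^q(Y)}.\tag{11}
$$

*Proof.* The operator $U(s+1,s)^*$ preserves positivity and integrals over $Y$. By Doeblin's condition, it contracts mean-zero functions in $L^1(Y)$ by the factor $1-\kappa$. Put $p^t(s)=U(t,s)^*1$. For $t'>t$,
$$
p^{t'}(s)-p^t(s)=U(t,s)^*\big(p^{t'}(t)-1\big).
$$
So the limit exists, has integral 1, and satisfies $p(s)=U(t,s)^*p(t)$. In particular $p\ge\kappa$.

For the upper bound, write $L=K-\ell$, where $\ell(x,t)=\int c\,dz\ge\mu_-$. Bound the periodization of $a$ by $\Lambda+a'$, with $\Lambda$ constant, $a'\ge0$ and $\|a'\|_{L^1(Y)}\le\mu_-/(2\mu_+)$. Every probability density $v$ on $Y$ then satisfies
$$
K^*v\le\mu_+\Lambda+\tfrac12\mu_-\|v\|_\infty .
$$
By variation of constants, the finite number $H=\sup_{s\le\tau\le t}\|p^t(\tau)\|_\infty$ satisfies $H\le1+\mu_+\Lambda/\mu_-+H/2$. Thus $p\le p_+:=2+2\mu_+\Lambda/\mu_-$.

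Say that a positive operator $B$, on $\mathbb R^d$ or on $Y$, has *mass $\rho$ from $s$ to $t$* if
$$
B1=\rho,\qquad\int p(t)Bu=\rho\int p(s)u .
$$
Its norm from $L^q(p(s)dx)$ to $L^q(p(t)dx)$ is then at most $\rho$. This is clear for $q=1,\infty$ and follows by interpolation for the other $q$. The equation for $p$ shows that $U(t,s)$ has mass 1, which proves the first bound in (11).

Put $\nu=\kappa/p_+$. On $Y$, the operator $U(s+1,s)-\nu\langle p(s),\cdot\rangle$ is positive and has mass $1-\nu$. It agrees with $U(s+1,s)$ on functions with $\langle p(s),u\rangle=0$, and this condition is preserved by the evolution. Iteration gives the second bound. ∎

By (11) with $q=\infty$, the function $\chi$ is bounded. Hence so are $e$, $\theta$ and
$$
\psi(t):=\tfrac12\chi(t)\otimes\chi(t)+\int_{-\infty}^tU(t,\tau)\big(e(\tau)-\theta(\tau)\big)d\tau .
$$
Write $\chi^z=\chi(x-z,t)$ and $\psi^z=\psi(x-z,t)$, and let $\operatorname{sym}$ denote the symmetric part of a matrix. We claim that
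$$
(\partial_t-A)\chi=\beta-f,\qquad(\partial_t-A)\psi=h-\theta,\tag{12}
$$
where
$$
h=\operatorname{sym}\Big[\chi\otimes\beta+\int c\,\big(\tfrac12z\otimes z-\chi^z\otimes z\big)dz\Big].
$$
The first equation follows from the definition of $\chi$. It implies
$$
(\partial_t-A)\big(\tfrac12\chi\otimes\chi\big)=\operatorname{sym}[\chi\otimes(\beta-f)]-\tfrac12\int c\,(\chi-\chi^z)^{\otimes2}dz=h-e,
$$
which gives the second.

For time-independent $\mu$, the last identity yields $\theta=\langle p,h\rangle$. This is the symmetric part of the frozen matrix in [1, §4.1]. So $\Theta_0$ gives the limit equation of [1].

Finally, $\chi-\chi^z$ has mean zero in $x$. By Jensen's inequality,
$$
\theta\zeta\cdot\zeta\ge\tfrac12\kappa\mu_-\int a(z)(z\cdot\zeta)^2dz\ge C^{-1}|\zeta|^2\qquad(\zeta\in\mathbb R^d).
$$

## 4. Two smoothing estimates

In Sections 4 and 5, $\|\cdot\|$ denotes the norm or the operator norm in $L^q(\mathbb R^d)$ with $q<\infty$. Constants do not depend on $q$.

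For $n\in\mathbb Z^d$, let $T_nu=u(\cdot-n)$. Let $D_j=I-T_{e_j}$, where $e_1,\dots,e_d$ is the standard basis. These operators commute with every operator with periodic coefficients, in particular with $U$. Define $[x]\in\mathbb Z^d$ by $x\in[x]+Y$, and put
$$
\Pi_su(x)=\int_{[x]+Y}p(y,s)u(y)\,dy .
$$

The equation has no local smoothing, but lattice differences do decay. The proof is an operator version of the extraction of a Bernoulli part, due to Mineka and McDonald [11, 12].

**Lemma 5.** $\ \|U(t,s)D_j\|\le C(1+t-s)^{-1/2}$ *and* $\|U(t,s)D_iD_j\|\le C(1+t-s)^{-1}$.

*Proof.* Put $H_j=\frac12(I+T_{e_j})$ and $Q_s=\nu T_{n_0}\Pi_s$. By (10),
$$
U(s+1,s)=H_jQ_s+Q_s'\qquad\text{with } Q_s'\ge0 .
$$
The operators $Q_s$ and $Q_s'$ have masses $\nu$ and $1-\nu$ from $s$ to $s+1$. Both commute with lattice translations. Multiplying $n$ such identities gives
$$
U(s+n,s)=\sum_{l=0}^nH_j^lW_l,
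$$
where $W_l$ is positive and has mass $\pi_l=\binom nl\nu^l(1-\nu)^{n-l}$. Thus $\|W_l\|\le C\pi_l$. Also
$$
\|D_jH_j^l\|\le2^{-l}\sum_i\Big|\binom li-\binom l{i-1}\Big|=2^{1-l}\binom l{[l/2]}\le\frac C{\sqrt{l+1}} .
$$
Since $\sum_l\pi_l/(l+1)\le1/(\nu(n+1))$, the Cauchy–Schwarz inequality gives the first bound when $t-s$ is an integer. By (11) it holds for all $t\ge s$. For the second bound, split $[s,t]$ at its midpoint. ∎

Fix a real Schwartz function $\varphi$ whose Fourier transform $\hat\varphi(\xi)=\int e^{-i\xi\cdot z}\varphi(z)\,dz$ is supported in $(-\pi,\pi)^d$ and has $\hat\varphi(0)=1$. Let $Su=\varphi*u$. Poisson summation gives $\sum_n\varphi(\cdot+n)=1$. The function $i\xi_j/(1-e^{-i\xi_j})$ is smooth on $(-\pi,\pi)^d$, so
$$
\partial_jS=D_jS_j,\qquad\partial_i\partial_jS=D_iD_jS_{ij},\tag{13}
$$
where $S_j$ and $S_{ij}$ are convolutions with Schwartz functions.

**Lemma 6.** $\ \|U(t,s)(u-S(p(s)u))\|\le C(1+t-s)^{-1/2}\|u\|$.

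*Proof.* Consider an operator $Bu(x)=\int b(x,z)u(x-z)dz$, with $b$ periodic in $x$ and $|b(x,z)|\le\bar b(z)$. Assume $\int(1+|z|)\bar b<\infty$. Let $B^{(n)}$ have kernel $b(x,z)1_{\{[x]-[x-z]=n\}}$. Then
$$
B=\sum_nB^{(n)},\qquad\|B^{(n)}\|\le\int_{n+(-1,1)^d}\bar b .
$$
Put $B^\circ=\sum_nB^{(n)}T_{-n}$. This operator acts separately on each cell, exactly as $B$ acts on periodic functions. Telescoping $I-T_{-n}$ along a lattice path gives
$$
B-B^\circ=\sum_jD_jF_j,\qquad\|F_j\|\le C\int(1+|z|)\bar b .
$$
By Lemma 5,
$$
\|U(t,\tau)(B-B^\circ)\|\le C(1+t-\tau)^{-1/2}\int(1+|z|)\bar b .\tag{14}
$$

First take $Bu=S(p(s)u)$. Then $B^\circ=\Pi_s$, so by (14) it remains to estimate $U(t,s)(I-\Pi_s)$.

Next take $B=K(\tau)$. Let $U^\circ$ be the evolution generated by $K^\circ-\ell$. It acts on each cell as the periodic evolution, so (11) gives
$$
\|U^\circ(\tau,s)(I-\Pi_s)\|\le Ce^{-\gamma(\tau-s)} .
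$$
Duhamel's formula and (14) now yield
$$
\|U(t,s)(I-\Pi_s)\|\le Ce^{-\gamma(t-s)}+C\int_s^t\frac{e^{-\gamma(\tau-s)}}{\sqrt{1+t-\tau}}\,d\tau\le\frac C{\sqrt{1+t-s}} .\qquad∎
$$

## 5. Proof of Theorem 1

Take $s=0$ and put $\lambda_t=(1+t)^{-1/2}$. Let $S'$ be any of $S,S_j,S_{ij}$. Since $\theta$ is uniformly elliptic, we have the standard bounds
$$
\|\nabla^lG(t,0)S'\|\le C_l\lambda_t^l,\qquad\|(I-S)u\|\le C\|\nabla u\|,\qquad\|G(t,0)(I-S)\|\le C\lambda_t.\tag{15}
$$

**Step 1: the residual.** Set
$$
v(t)=G(t,0)Su,\qquad W(t)u=v+\chi\cdot\nabla v+\psi:\nabla^2v .
$$
For a periodic function $g$,
$$
L(g\phi)=(Ag)\phi+\int c\,g(x-z)\big(\phi(x-z)-\phi(x)\big)dz .
$$
Combining this identity with (3) and Taylor's formula gives
$$
\begin{aligned}(\partial_t-L)Wu={}&\big[(\partial_t-A)\chi+f-\beta\big]\cdot\nabla v+\big[(\partial_t-A)\psi+\theta-h\big]:\nabla^2v\\&+\sum_{i,j}\mathcal R_{ij}\,\partial_i\partial_jv,\end{aligned}
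$$
where
$$
\begin{aligned}\mathcal R_{ij}\phi={}&\theta_{ij}\,\chi\cdot\nabla\phi+\psi_{ij}\big(-\beta\cdot\nabla\phi+\theta:\nabla^2\phi\big)-\int c\,\psi^z_{ij}\big(\phi(x-z)-\phi(x)\big)dz\\&-\int\!\!\int_0^1c\,\big((1-\sigma)z_iz_j-\chi_i^zz_j\big)\big(\phi(x-\sigma z)-\phi(x)\big)d\sigma\,dz .\end{aligned}
$$
Both square brackets vanish by (12). No derivative of $\mu$ has been taken.

We have $\|\phi(\cdot-z)-\phi\|\le\min\{2\|\phi\|,|z|\,\|\nabla\phi\|\}$ and $\omega(\lambda)\ge\lambda$. Therefore
$$
\|\mathcal R_{ij}\phi\|\le C\omega(\lambda)\Big(\|\phi\|+\lambda^{-1}\|\nabla\phi\|+\lambda^{-1}\|\nabla^2\phi\|\Big)\qquad(0<\lambda\le1).\tag{16}
$$

**Step 2: Duhamel's formula.** We have $W(t)u-U(t,0)W(0)u=\int_0^t\mathcal E(\tau)\,d\tau$, where
$$
\begin{aligned}\mathcal E(\tau)&=\sum_{i,j}U(t,\tau)\,\mathcal R_{ij}(\tau)\,\partial_i\partial_jG(\tau,0)Su\\&=\sum_{i,j}U(t,\tau)D_iD_j\,\mathcal R_{ij}(\tau)\,G(\tau,0)S_{ij}u .\end{aligned}
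$$
The second form follows from (13), because $\mathcal R_{ij}$ commutes with lattice translations.

For $\tau\ge t/2$, use the first form, where $\partial_i\partial_j$ gains the factor $C/(1+t)$ by (15). For $\tau<t/2$, use the second form, where Lemma 5 gives the same factor. Apply (16) once with $\lambda=\lambda_\tau$, and once with a fixed $\lambda$, letting one derivative fall on $u$. This gives
$$
\|\mathcal E(\tau)\|\le\frac{C\omega(\lambda_\tau)}{1+t}\|u\|,\qquad\|\mathcal E(\tau)\|\le\frac{C\omega(\lambda)}{1+t}\big(\|u\|+\lambda^{-1}\|\nabla u\|\big).
$$
Since $\omega(\lambda_\tau)\le\omega(\lambda_t)\lambda_\tau/\lambda_t$, we have $\int_0^t\omega(\lambda_\tau)d\tau\le2(1+t)\omega(\lambda_t)$. Hence
$$
\|W(t)u-U(t,0)W(0)u\|\le C\min\Big\{\omega(\lambda_t)\|u\|,\ \omega(\lambda)\big(\|u\|+\lambda^{-1}\|\nabla u\|\big)\Big\}.\tag{17}
$$

**Step 3: removing the correctors.** By (15),
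$$
\|W(0)u-u\|+\|W(t)u-G(t,0)u\|\le C\|\nabla u\| .
$$
Together with (17), this proves (5).

Also by (15), $\|W(t)-G(t,0)\|\le C\lambda_t$. By (13),
$$
W(0)-S=\sum_jD_j\chi_jS_j+\sum_{i,j}D_iD_j\psi_{ij}S_{ij},
$$
so Lemma 5 gives $\|U(t,0)(W(0)-S)\|\le C\lambda_t$. Thus (17) implies
$$
\|U(t,0)S-G(t,0)\|\le C\omega(\lambda_t).
$$
Apply this to $p(0)u$ and use Lemma 6 to obtain (4).

The constants do not depend on $q$. Letting $q\to\infty$ proves both estimates in $L^\infty$ for compactly supported $u$. For general $u$, multiply by cutoffs $\zeta(\cdot/R)$ and let $R\to\infty$. Dominated convergence applies by (9). ∎

## 6. Proof of Theorem 2 and Theorem 3(c)

### 6.1 A resolvent formula

Let $Pu=u-\int_Yu$ and $L_0^q=PL^q(Y)$. On $L_0^q$, put $M(s)=-PA(s)$. Its transpose is $M^*=-A^*$. Since $A1=0$, the evolution generated by $-M$ is $PU$. It decays exponentially by (11), and so does its transpose. This has two consequences.

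First, applied to frozen coefficients, it shows that $N(s)=M(s)^{-1}$ and $N(s)^*$ are uniformly bounded on $L_0^q$.

Second, $\delta\partial_s+M$ has an inverse on $L^q(\mathbb T;L_0^q)$ for $q=1,2$, namely
$$
R_\delta u(s)=\int_0^\infty PU(s/\delta,s/\delta-\tau)\,u(s-\delta\tau)\,d\tau .
$$
Here $U$ corresponds to the coefficient $\mu(x,y,\delta t)$. The transpose $R_\delta^*$ inverts $-\delta\partial_s+M^*$. Both operators are bounded uniformly in $\delta$. For $u,v\in W^{1,q}(\mathbb T;L_0^q)$,
$$
R_\delta Mu=u-\delta R_\delta u',\qquad R_\delta^*M^*v=v+\delta R_\delta^*v'.\tag{18}
$$

Put $g=A^*1$, $f_0=-P\chi_0$ and $g_0=p_0-1$. The equations for $p$ and $\chi$ become
$$
Mf_0=Pf,\qquad M^*g_0=g,\qquad P\chi_\delta=-R_\delta Mf_0,\qquad p_\delta=1+R_\delta^*M^*g_0.\tag{19}
$$
Subtracting the first equation at two times $s,s'$ gives
$$
M(s')\big(f_0(s')-f_0(s)\big)=P\big(f(s')-f(s)\big)-\big(M(s')-M(s)\big)f_0(s),
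$$
and there is an analogous identity for $g_0$. Since $f_0$ and $g_0$ are bounded functions, it follows that
$$
\|f_0(s')-f_0(s)\|_{L^q(Y)}+\|g_0(s')-g_0(s)\|_{L^q(Y)}\le C\|\mu(s')-\mu(s)\|_{X_q},\qquad q=1,2.\tag{20}
$$

We will also use two evident properties of the formula defining $\theta$. For fixed $(p,P\chi)$, it is linear in $\mu$. For uniformly bounded arguments, it is Lipschitz in $(p,P\chi)\in L^1(Y)\times L^1(Y)$.

### 6.2 The limit $\delta\to0$

For $u\in L^1(\mathbb T;L_0^1)$, let $u^{[\delta]}=\delta^{-1}\int_0^\delta u(\cdot+\sigma)d\sigma$. By (18),
$$
\|R_\delta Mu-u\|_{L^1}\le C\|u-u^{[\delta]}\|_{L^1}+C\delta\|\partial_su^{[\delta]}\|_{L^1}\le C\sup_{0\le\sigma\le\delta}\|\Delta_\sigma u\|_{L^1} .
$$
The same bound holds for $R_\delta^*M^*$. By (19) and (20), the differences $p_\delta-p_0$ and $P\chi_\delta-P\chi_0$ have norm at most $Cm(\delta)$ in $L^1(\mathbb T\times Y)$. Therefore
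$$
\|\beta_\delta-\beta_0\|_{L^1(\mathbb T)}+|\Theta_\delta-\Theta_0|\le Cm(\delta).\tag{21}
$$

### 6.3 The limit $\delta\to\infty$

Work in $\mathcal H=L^2(\mathbb T;L^2_0)$, with inner product $(\cdot,\cdot)$. Vector functions are treated componentwise. Let $E$ denote averaging in $s$, and let $Ju$ be the periodic primitive of $u-Eu$ with $EJu=0$.

Apply $E+\delta^{-1}J$ to the equation $\delta u'+Mu=v$. This gives
$$
(F+\delta^{-1}JM)u=(E+\delta^{-1}J)v,\qquad F:=EM+I-E .
$$
The operator $F$ is block triangular with respect to $E\mathcal H\oplus(I-E)\mathcal H$. Its diagonal blocks are $M_\infty=\int_0^1M\,ds$ and $I$. The first block is the operator $M$ of the averaged coefficient, so it has a bounded inverse. Thus $\|F^{-1}\|\le C$.

By the Neumann series, for $\delta\ge C$ the operator $R_\delta$ is a norm-convergent power series in $1/\delta$, and
$$
\|R_\delta-M_\infty^{-1}E\|\le C/\delta .
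$$
By (19), $p_\delta-p_\infty$ and $P\chi_\delta-P\chi_\infty$ are $O(1/\delta)$ in $\mathcal H$. The two properties of $\theta$ then give
$$
|\Theta_\delta-\Theta_\infty|\le C/\delta.\tag{22}
$$
For $\delta\le C$, this bound is trivial.

It also follows that $V(\delta)=\int_0^1\langle p_\delta,f\rangle ds$ is a convergent power series in $1/\delta$, with constant term $\beta_\infty$. For $\alpha>2$, the last term in (6) is $O(\varepsilon^{\alpha-1})$. This proves Theorem 3(c).

### 6.4 Proof of Theorem 2

Apply Theorem 1 to the coefficient $\mu(x,y,\delta t)$ and the datum $u_0(\varepsilon\,\cdot)$, at time $t/\varepsilon^2$ and with $\lambda=\varepsilon$. After rescaling, $G$ becomes the translation by $b^\varepsilon(t)$ composed with $e^{\Sigma:\nabla^2}$, where
$$
\Sigma=\int_0^t\theta_\delta(\tau/\varepsilon^\alpha)\,d\tau .
$$
By periodicity, (21) and (22),
$$
|\Sigma-t\Theta|\le C\min\{t,\varepsilon^\alpha\}+Ct\eta_\varepsilon .
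$$
Both $\Sigma$ and $t\Theta$ are at least $C^{-1}tI$. Differentiating along the segment between them gives
$$
\|(e^{\Sigma:\nabla^2}-\Gamma(t))u\|_q\le C|\Sigma-t\Theta|\min\{t^{-1}\|u\|_q,\ \|\nabla^2u\|_q\}.
$$
Now (4) yields (7), and (5) yields (8). Convergence for $u_0\in L^q$ follows from (8), density and (11). ∎

## 7. Proof of Theorem 3(a)

From now on, constants may also depend on $\mu$ and $\alpha$. Note that
$$
\delta^{2r}=\varepsilon,\qquad k=[2r].
$$
We therefore need to expand $V(\delta)$ up to an error $o(\delta^{2r})$ using only $r$ derivatives. We do this by sharing the derivatives equally between the direct and the adjoint cell problems.

On $\mathcal H$, define the bilinear form
$$
\mathcal B_\delta(u,v)=\big(v,(MR_\delta M-M)u\big).
$$
By (19), for every interval $I\subset[0,1]$,
$$
\int_I(\beta_\delta-\beta_0)\,ds=\big(R_\delta^*M^*g_0-g_0,\ M1_If_0\big)=\mathcal B_\delta(1_If_0,g_0).\tag{23}
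$$

Write $\mathcal H^\sigma=H^\sigma(\mathbb T;L_0^2)$. In this section $\|\cdot\|$ is the norm of $L^2$ in time. By (18),
$$
|\mathcal B_\delta(u,v)|\le C\min\big\{\|u\|\|v\|,\ \delta\|u'\|\|v\|,\ \delta\|u\|\|v'\|\big\},\tag{24}
$$
and
$$
\mathcal B_\delta(u,v)=-\delta(v,u')-\delta^2(v',R_\delta u')\qquad(u,v\in\mathcal H^1).\tag{25}
$$
The pairing $(v,u')$ extends continuously to $\mathcal H^{1/2}\times\mathcal H^{1/2}$ through Fourier series.

**Lemma 7.** *Let $0\le\sigma<1$ and $u,v\in\mathcal H^\sigma$. As $\delta\to0$,*
$$
\mathcal B_\delta(u,v)=\begin{cases}o(\delta^{2\sigma}),&\sigma<\frac12,\\-\delta(v,u')+o(\delta^{2\sigma}),&\sigma\ge\frac12.\end{cases}
$$
*The remainder is also bounded by $C\delta^{2\sigma}\|u\|_{\mathcal H^\sigma}\|v\|_{\mathcal H^\sigma}$.*

*Proof.* Split $u=u_<+u_>$ into the Fourier modes $|n|\le1/\delta$ and $|n|>1/\delta$, and split $v$ in the same way. Put $d_\delta(u)=\delta\|u_<'\|+\|u_>\|$. Apply (25) to the pair $(u_<,v_<)$ and (24) to the other three pairs. This gives
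$$
|\mathcal B_\delta(u,v)+\delta(v_<,u_<')|\le Cd_\delta(u)d_\delta(v).
$$
Let $|\hat u_n|$ denote the $L^2(Y)$ norm of the $n$-th Fourier coefficient. By dominated convergence,
$$
d_\delta(u)^2\le C\delta^{2\sigma}\sum_{n\ne0}|n|^{2\sigma}|\hat u_n|^2\min\{|n\delta|^{2-2\sigma},1\}=o(\delta^{2\sigma}).
$$

It remains to bound $\delta(v_<,u_<')$ when $\sigma<\frac12$, and $\delta(v_>,u_>')$ when $\sigma\ge\frac12$. Each is at most
$$
2\pi\delta^{2\sigma}\sum|n\delta|^{1-2\sigma}\,|n|^{2\sigma}|\hat u_n||\hat v_n|
$$
in modulus, with the sum taken over the corresponding range of $n$. On that range $|n\delta|^{1-2\sigma}\le1$, and the contribution of each fixed $n$ to the sum tends to zero. Dominated convergence gives $o(\delta^{2\sigma})$. The same inequalities give the uniform bound. ∎

Write $r=n+\sigma$, with $n$ an integer and $0\le\sigma<1$. Define
$$
f_{j+1}=-Nf_j',\qquad g_{j+1}=N^*g_j'\qquad(0\le j<n).
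$$

**Lemma 8.** *Under the assumptions of Theorem 3(a), $f_j,g_j\in\mathcal H^{r-j}$ for $0\le j\le n$.*

*Proof.* If $n=0$, this follows from (20) with $q=2$. Let $n\ge1$.

We first show that any bounded bilinear product of Banach spaces maps $H^1\times H^\sigma$ into $H^\sigma$. For $\sigma=0$, this follows from $H^1\subset L^\infty$. For $\sigma>0$, write $v=(v-v^{[h]})+v^{[h]}$, with the average from §6.2. Then
$$
\|\Delta_h(uv)\|\le C\|u\|_{H^1}\Big(h\|v\|+\|\Delta_hv\|+\int_0^1\|\Delta_{\tau h}v\|\,d\tau\Big),
$$
and Minkowski's inequality gives the claim. By Leibniz's rule, the product then maps
$$
H^{l'+\sigma}\times H^{l+\sigma}\to H^{l+\sigma}\qquad\text{for integers }l'\ge\max\{l,1\},\ l\ge0.\tag{26}
$$

The functions $M$, $Pf$ and $g$ are bounded linear images of $\mu\in H^r(\mathbb T;L^\infty)$. So they belong to $H^r$, with the operator norm used for $M$. We have $N\in H^1$ and $N'=-NM'N$. Induction with (26) gives $N\in H^r$. Since $f_0=NPf$ and $g_0=N^*g$, repeated use of (26) proves the lemma. ∎

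**The mean velocity.** For indices up to $k$, define
$$
b_0=V(0),\qquad b_{2j+1}=-(g_j,f_j'),\qquad b_{2j+2}=-(g_{j+1},f_j').\tag{27}
$$
These are well defined by Lemma 8. For $j<n$, substitute $f_j'=-Mf_{j+1}$ and $g_j'=M^*g_{j+1}$ into the last term of (25). This gives
$$
\mathcal B_\delta(f_j,g_j)=\delta b_{2j+1}+\delta^2b_{2j+2}+\delta^2\mathcal B_\delta(f_{j+1},g_{j+1}).
$$
Start from (23) with $I=[0,1]$, iterate this identity $n$ times, and apply Lemma 7 to $(f_n,g_n)$. We obtain
$$
V(\delta)=\sum_{j=0}^kb_j\delta^j+o(\delta^{2r}).
$$
Since $\delta^{2r}=\varepsilon$, the linear parts of (6) and (2) differ by $t\cdot o(1)$.

**The periodic part.** We must show that $\varepsilon^{\alpha-1}\|B_\delta-B_0\|_\infty\to0$. For $\alpha\ge1$, this follows from (21).

For $\alpha<1$, we have $r<\frac12$. Since $f_0$ is bounded,
$$
\|\Delta_h(1_If_0)\|\le\|\Delta_hf_0\|+Ch^{1/2}.
$$
So $1_If_0$ is bounded in $\mathcal H^r$ uniformly in $I$. By (23) and Lemma 7, $\|B_\delta-B_0\|_\infty\le C\delta^{2r}=C\varepsilon$, which is enough.

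Thus $b^\varepsilon-b_*^\varepsilon\to0$ locally uniformly. Convergence in the frame $b_*^\varepsilon$ follows from Theorem 2 and continuity of translations in $L^q$. ∎

Under the assumptions of [1], the vectors (27) coincide with the vectors defined there. Indeed, the $j$-th corrector of [1] is $-f_{j-1}$ up to a function of $s$, so the $j$-th vector of [1] is $-(g_0,f_{j-1}')$. Integration by parts gives $(g_i,f_l')=(g_{i+1},f_{l-1}')$, which turns this expression into (27).

## 8. Proof of Theorem 3(b)

**The example.** Take $a=2^{-d}1_{[-1,1]^d}$ and
$$
\mu(x,y,s)=1+\operatorname{Re}\big(w(s)e^{2\pi iy_1}\big),\qquad w(s)=c_0\sum_{l\ge1}\sqrt l\;2^{-lr}e^{2\pi i2^ls}.
$$
Choose $c_0>0$ so small that $|w|\le\frac12$. The series converges absolutely in $C^{r'}$ for every $r'<r$.

The periodization of $a$ equals 1, and $\int_Y\mu\,dy=1$. The equation for $p_\delta$ is therefore
$$
-\delta\partial_sp_\delta=1+\operatorname{Re}\big(w(s)e^{2\pi ix_1}\big)-p_\delta .
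$$
Its periodic solution is $p_\delta=1+\operatorname{Re}(w_\delta(s)e^{2\pi ix_1})$, where $w_\delta$ has Fourier coefficients $\hat w_n/(1-2\pi in\delta)$.

Since $\frac12\int_{-1}^1ze^{-2\pi iz}dz=\frac i{2\pi}$, the first component of $f$ is $\operatorname{Re}\big(\frac i{2\pi}w(s)e^{2\pi ix_1}\big)$. By Parseval's identity, the first component of $V$ is
$$
V_1(\delta)=\frac1{4\pi}\sum_n|\hat w_n|^2\frac{2\pi n\delta}{1+(2\pi n\delta)^2}=\frac{c_0^2}{4\pi}\sum_{l\ge1}l\,2^{-2rl}\frac{\xi_l}{1+\xi_l^2},\qquad\xi_l=2\pi2^l\delta .
$$

**No expansion in powers exists.** Let $j\ge0$ be the integer with $2j-1<2r\le2j+1$. Use the identity
$$
\frac\xi{1+\xi^2}=\sum_{i=0}^{j-1}(-1)^i\xi^{2i+1}+(-1)^j\frac{\xi^{2j+1}}{1+\xi^2} .
$$
The first $j$ terms give convergent series in $l$, because $2j-1<2r$. Hence
$$
V_1(\delta)=\text{(a polynomial in }\delta)+(-1)^j\frac{c_0^2}{4\pi}(2\pi\delta)^{2r}\,\Phi(\delta),\qquad\Phi(\delta)=\sum_{l\ge1}l\,\frac{\xi_l^{\,2j+1-2r}}{1+\xi_l^2}.
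$$
The exponent $2j+1-2r$ lies in $[0,2)$. For small $\delta$:

* the term with $\xi_l\in[1,2)$ is at least $C^{-1}|\log\delta|$;
* the terms with $\xi_l<1$ sum to at most $C|\log\delta|^2$;
* the terms with $\xi_l\ge1$ sum to at most $C|\log\delta|$, by geometric decay.

So $C^{-1}|\log\delta|\le\Phi(\delta)\le C|\log\delta|^2$.

A finite linear combination of real powers of $\delta$ is either $O(\delta^{2r})$, or has a leading power that dominates $\delta^{2r}|\log\delta|^2$. It follows that, for every such combination $Q$,
$$
\delta^{-2r}\,|V_1(\delta)-Q(\delta)|\to\infty\qquad(\delta\to0).\tag{28}
$$

**The solution escapes.** Let $y^\varepsilon=b^\varepsilon-\hat b^\varepsilon$, and let $t_\varepsilon'$ be the largest multiple of $\varepsilon^\alpha$ in $[0,t_*]$. The periodic parts cancel in $y^\varepsilon(t_\varepsilon')-y^\varepsilon(0)$. So the first component of this difference is
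$$
t_\varepsilon'\,\delta^{-2r}\big(V_1(\delta)-Q(\delta)\big)
$$
for a fixed combination $Q$ of powers. By (28), there are times $t_\varepsilon\in\{0,t_\varepsilon'\}$ with $|y^\varepsilon(t_\varepsilon)|\to\infty$. By Theorem 2,
$$
u^\varepsilon(\cdot+\hat b^\varepsilon(t_\varepsilon),t_\varepsilon)=\big(\Gamma(t_\varepsilon)u_0\big)(\cdot-y^\varepsilon(t_\varepsilon))+o(1)\quad\text{in }L^2 .
$$
The set $\{\Gamma(t)u_0:0\le t\le t_*\}$ is compact in $L^2$ and does not contain 0. So the left side tends weakly to zero while its norm stays bounded below. It therefore has no strongly convergent subsequence.

The functions $t\mapsto u^\varepsilon(\cdot+\hat b^\varepsilon(t),t)$ are continuous into $L^2$. If they converged in $L^\infty(0,t_*;L^2)$ along a sequence, their values at the times $t_\varepsilon$ would be precompact. This is a contradiction. ∎
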